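# Leverage and the Exact Range of Land Bubble Necessity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve globally the leverage model of Hirano, Jinnai, and Toda, whose phase transition was known only locally. From every initial capital stock and at every leverage level, exactly one equilibrium keeps the interest rate above wealth growth. We find its long-run behavior and a necessary and sufficient condition for it to be bubbly, without assumptions on the elasticity of substitution or the density of productivity. A present-value criterion then decides exactly when no other equilibrium exists. Uniqueness can fail at high leverage, where a fundamental equilibrium coexists with a continuum of bubbly ones. If rents are bounded by a power of capital with exponent below one, no productivity distribution makes bubbles necessary at all sufficiently high leverage levels.

**Keywords:** bubble necessity, global dynamics, indeterminacy, leverage, rational bubbles.

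**JEL codes:** D53, E44, G12, O41.

## 1 Introduction

Cheap credit and expensive land tend to arrive together (Favara and Imbs, 2015; Rajan and Ramcharan, 2015). Can credit become so easy that land *must* trade above the present value of its rents? This is a question about every equilibrium of an economy, since a single equilibrium with fundamental prices makes the answer negative.

Hirano, Jinnai, and Toda (2022), henceforth HJT, study this question in a growth model where entrepreneurs borrow up to a leverage limit $\lambda$ and land is the safe asset. They identify a threshold $\bar\lambda$. In their general model (their Theorem 2), a fundamental equilibrium exists for $\lambda<\bar\lambda$ if initial capital is near the steady state. A bubbly equilibrium exists for $\lambda>\bar\lambda$ if initial capital is large and the limiting investment cutoff is admissible. Both are locally unique. The theorem uses conditions on the productivity density and the elasticity of substitution, and its authors note that it leaves open other equilibria and other initial conditions. The natural conjecture is that equilibrium is always unique, and bubbly exactly when $\lambda>\bar\lambda$ and the cutoff is admissible. We determine how much of this is true.

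Theorem 1 proves the global version of the phase transition. For every leverage level and initial capital stock, exactly one equilibrium has an interest rate above the growth rate of wealth at all dates. It converges monotonically to a steady state, to infinity, or to zero, and we give an exact condition for it to be bubbly. The theorem covers the threshold itself and inadmissible cutoffs. It needs no density or elasticity condition.

Theorem 2 gives a necessary and sufficient condition for this to be the only equilibrium from all initial capital stocks. In any other equilibrium, the value of land becomes negligible relative to wealth. The economy then approaches a *landless* economy in which savers lend only to entrepreneurs. Such equilibria exist precisely when that economy grows or shrinks geometrically, its interest rate is below its growth rate, and rents have a finite present value in it.

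Leverage raises the landless interest rate, so the conjecture is false in general. With the technology $F(K,X)=mK+DX$ and productivity distribution $\Phi$ having a positive density, bubbles are necessary exactly when

$$\bar\lambda<\lambda\le \frac{1}{1-\Phi(1/m)},$$

however thick the productivity tail. In HJT's numerical example, necessity ends at $\lambda\approx23$, although their bubbly path survives until $\lambda=e^{19}$. These findings do not contradict HJT's theorems, which concern restricted classes of equilibria. They do show that necessity at arbitrarily high leverage does not carry over from HJT's benchmark to their closed economy.

### 1.1 Related Literature

**Bubble necessity.** Wilson (1981) and Tirole (1985) first observed that fundamental equilibria may fail to exist. Hirano and Toda (2025) prove necessity when dividend growth lies between the bubbleless interest rate and economic growth. Our criterion is an exact form of that comparison with endogenous rents. Hirano and Toda (2023) use the comparison to select locally determinate equilibria, including in an economy with leverage. Hirano and Toda (2024, §6) solve a simplified linear relative of the HJT model, including its threshold case.

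**Global characterizations.** The closest results concern overlapping generations economies with exogenous dividends. Pham and Toda (2025) classify equilibrium sets in Tirole's production economy, and Bosi, Le Van, and Pham (2025) do so in an exchange economy. The pattern of a highest-price equilibrium, possibly accompanied by a continuum of asymptotically bubbleless ones, comes from Tirole and these papers. So does the use of a present value at bubbleless interest rates. Building equilibria from finite horizons goes back to Balasko and Shell (1980).

**Bubbles and investment.** The ordering arguments of Pham and Toda rely on a higher asset price reducing capital. With financial frictions it can raise capital instead (Hirano and Yanagawa, 2017), and here it does so in the region where multiplicity arises. We therefore use an ordering argument only at high interest rates and a barrier argument at low ones.

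## 2 Model

### 2.1 Setup

We use the general model of HJT (§4).

**Agents.** A continuum of agents have log utility with discount factor $\beta\in(0,1)$. Each period they draw i.i.d. productivity $Z\ge0$ with cdf $\Phi$ and save the fraction $\beta$ of wealth. A unit invested yields $Z$ units of capital. Agents with productivity above a cutoff $v_t$ invest $\lambda\ge1$ times their saving, and the others hold safe claims. Let $z_{\max}\le\infty$ be the upper endpoint of the support of $\Phi$.

**Assumption 1.** $\Phi$ is continuous on $[0,\infty)$, with an atom at zero allowed, and has a finite mean.

**Production.** Output including undepreciated capital is $F(K,X)$, and land $X$ is in unit supply.

**Assumption 2.** $F$ is homogeneous of degree 1, concave, and continuously differentiable on $\mathbb R^2_{++}$ with positive partial derivatives. The limit $m:=\lim_{K\to\infty}F(K,1)/K$ is positive and satisfies $\beta m z_{\max}>1$.

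Both assumptions are implied by those of HJT and are maintained throughout. Define output, its average, the rent, and the land share by

$$f(K)=F(K,1),\qquad h(K)=\frac{f(K)}K,\qquad r(K)=f(K)-Kf'(K),\qquad s(K)=\frac{r(K)}{f(K)}.$$

The rent $r$ is positive and nondecreasing, and $h$ decreases strictly from some $\bar m\le\infty$ to $m$. By concavity, $f'\ge m$ and $f'(\infty)=m$, and $f'(0+)=\bar m$ if $\bar m<\infty$. Hence $s(K)\to0$ as $K\to\infty$, and also as $K\to0$ if $\bar m<\infty$.

**Equilibrium.** Net demand for safe claims and new capital, per unit of wealth, are

$$b(v)=\beta(\lambda\Phi(v)+1-\lambda),\qquad J(v)=\beta\lambda\int_v^\infty z\,d\Phi(z).$$

The following is HJT's Definition 2.

**Definition 1.** Given $K_0>0$, an *equilibrium* is a positive sequence $(R_t,v_t,W_t,K_{t+1},P_t)_{t\ge0}$ of interest rates, cutoffs, wealth, capital, and land prices such that

$$\begin{gathered}W_t=f(K_t)+P_t,\qquad P_t=b(v_t)W_t,\qquad K_{t+1}=J(v_t)W_t,\\ R_t=v_tf'(K_{t+1})=\frac{P_{t+1}+r(K_{t+1})}{P_t}.\end{gathered}\tag{2.1}$$

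An equilibrium is *fundamental* if $P_0=\sum_{t\ge1}r(K_t)/(R_0\cdots R_{t-1})$ and *bubbly* if $P_0$ is larger. By Montrucchio (2004, Proposition 7) and Hirano and Toda (2025, Lemma 1), it is bubbly if and only if

$$\sum_{t\ge1}\frac{r(K_t)}{P_t}<\infty.\tag{2.2}$$

### 2.2 Equilibrium dynamics

Let $\underline v=\inf\{v\ge0:b(v)>0\}$. Positivity in Definition 1 means $v_t\in(\underline v,z_{\max})$. As in HJT, a cutoff above $\underline v$ is called *admissible*. Put

$$a=\frac{J}{1-b},\qquad q=\frac b{1-b},\qquad c(v)=\frac v{a(v)},\qquad \psi(v)=c(v)q(v)=\frac{vb(v)}{J(v)},$$

$$\Gamma(v)=J(v)+vb(v)=\beta v+\beta\lambda\,\mathbb E(Z-v)_+ .$$

Write $s_t=s(K_t)$, $h_t=h(K_t)$, and $p_t=P_t/f(K_t)=q(v_t)$. Then (2.1) is equivalent to HJT's reduced system

$$K_{t+1}=a(v_t)f(K_t),\tag{2.3}$$

$$p_{t+1}=(1-s_{t+1})\psi(v_t)-s_{t+1},\tag{2.4}$$

and (2.2) reads $\sum s_t/p_t<\infty$. Given (2.3) and $W_t=(1+p_t)f(K_t)$, equation (2.4) is equivalent to

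$$W_{t+1}=f'(K_{t+1})\Gamma(v_t)W_t.\tag{2.5}$$

Since $\Gamma'=b\le\beta$ and $\Gamma(0)>0$, the equation $\Gamma(v)=v$ has a unique root $v_\lambda\in(0,z_{\max})$. It satisfies $mv_\lambda>1$ if and only if $\lambda$ exceeds HJT's threshold

$$\bar\lambda=\frac{1-\beta}{\beta\,\mathbb E(mZ-1)_+}.$$

Finally, let $v^\circ=\max\{v_\lambda,\underline v\}$ and $a^\circ=a(v^\circ)$. If $v_\lambda$ is admissible, then $a^\circ=v^\circ=v_\lambda$.

**Lemma 1 (Cutoff functions).** *On $[\underline v,z_{\max})$ the following hold.*

1. *$q$ is nondecreasing and at most $\beta/(1-\beta)$, $\Gamma$ is strictly increasing, and $\psi$ is an increasing homeomorphism onto $[0,\infty)$.*
2. *$v-\Gamma(v)$ and $v-a(v)$ have the sign of $v-v_\lambda$.*
3. *$a$ is positive, nondecreasing below $v_\lambda$, nonincreasing above $v_\lambda$, and tends to $0$ at $z_{\max}$. Moreover $\max a=a^\circ=\Gamma(v^\circ)$ and $\psi(v^\circ)=q(v^\circ)$.*

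*Proof.* Part 1 follows from the definitions, because $\underline v\,b(\underline v)=0$ and $J\to0$ at $z_{\max}$. Part 2 follows from $v-\Gamma(v)=(1-b(v))(v-a(v))$. For $v<w$ we have $J(v)-J(w)=\int_v^wz\,db(z)$, so

$$a(w)-a(v)=\frac{\int_v^w(a(v)-z)\,db(z)}{1-b(w)}=\frac{\int_v^w(a(w)-z)\,db(z)}{1-b(v)}.$$

By part 2, the first integral is nonpositive if $v\ge v_\lambda$, and the second is nonnegative if $w\le v_\lambda$. The last identities hold because either $v^\circ=v_\lambda$ or $b(v^\circ)=0$. ∎

## 3 Global phase transition

Call an equilibrium *high-interest* if $R_t>W_{t+1}/W_t$ for all $t$, and *low-interest* otherwise. By (2.5) and Lemma 1, an equilibrium is high-interest if and only if $v_t>v^\circ$ for all $t$.

**Theorem 1 (Growth regimes and land bubbles).** *For every $\lambda\ge1$ and $K_0>0$ there is exactly one high-interest equilibrium, and no equilibrium has a higher $P_0$. In this equilibrium $K_t$ and $W_t$ are monotone, and:*

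1. *If $ma^\circ<1<\bar ma^\circ$, it converges to the unique steady state.*
2. *If $ma^\circ\ge1$, then $K_t\to\infty$ and $(K_{t+1}/K_t,\,R_t,\,P_t/W_t)\to(ma^\circ,\,mv^\circ,\,b(v^\circ))$.*
3. *If $\bar ma^\circ\le1$, then $K_t\to0$, and the same limits hold with $\bar m$ in place of $m$.*
4. *It is bubbly if and only if $v_\lambda$ is admissible and either $mv_\lambda>1$ or $\bar mv_\lambda<1$.*
5. *If $v_\lambda$ is admissible and $G:=mv_\lambda>1$, then $(K_t,W_t,P_t)/G^t$ has a finite positive limit if and only if $\int_1^\infty(h(K)-m)\,dK/K<\infty$.*

The equilibria constructed by HJT have $P_t/W_t$ bounded away from zero, so they are high-interest by Theorem 2 below. Thus Theorem 1 extends their result to every initial capital stock. If $\bar m=\infty$, part 4 says that the high-interest equilibrium is bubbly exactly when $\lambda>\bar\lambda$ and $v_\lambda$ is admissible. In particular, it is fundamental at the threshold. The alternative $\bar mv_\lambda<1$ is a bubble in a shrinking economy, which HJT's condition on small-capital productivity excludes.

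The bubble needs no elasticity condition because

$$\int_1^\infty s(K)\,\frac{dK}{K}=\log\frac{h(1)}m<\infty.$$

The land share is therefore summable along any geometric growth path. HJT's elasticity condition gives $h(K)-m=O(K^{-\eta})$ for some $\eta>0$, which is sufficient for the integral condition in part 5.

## 4 Financial conditions and bubble necessity

### 4.1 When is the equilibrium unique?

**Landless economy.** Suppose $b(\underline v)=0$, or equivalently $\Phi(0)\le1-1/\lambda$. The cutoff $\underline v$ then clears the credit market with no saving in land, and capital follows $K_{t+1}=\underline af(K_t)$, where

$$\underline a:=a(\underline v)=\Gamma(\underline v)=\beta\,\mathbb E[Z\mid Z>\underline v].$$

If $m\underline a>1$, set $\mu=m$. If $\bar m\underline a<1$, set $\mu=\bar m$. In these two mutually exclusive cases, the landless economy has long-run growth rate $\hat G=\mu\underline a\ne1$ and interest rate $\hat R=\mu\underline v$. By Lemma 1, $v_\lambda$ is admissible if and only if $\hat R<\hat G$.

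**Reference interest rates.** Suppose also that $v_\lambda$ is admissible. A *reference sequence* is a sequence $\bar v_t\in(\underline v,v_\lambda)$ with

$$q(\bar v_{t+1})=\psi(\bar v_t).\tag{4.1}$$

One exists from any $\bar v_0\in(\underline v,v_\lambda)$ by the intermediate value theorem. It describes a vanishing pure bubble in the rentless economy $f(K)=\mu K$. Its interest rates $\bar R_t=\mu\bar v_t$ decrease to $\hat R$ (Lemma 7).

**Condition L.** We have $b(\underline v)=0$, the cutoff $v_\lambda$ is admissible, $1/\underline a\notin[m,\bar m]$, and for some $k>0$,

$$\sum_{t\ge1}\frac{r(k\hat G^t)}{\bar R_0\cdots\bar R_{t-1}}<\infty.\tag{4.2}$$

The proof of the next theorem shows that the choice of reference sequence is immaterial.

**Theorem 2 (Uniqueness and indeterminacy).**

1. *If Condition L fails, the high-interest equilibrium is the only equilibrium, for every $K_0$.*
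2. *If Condition L holds and $\hat G>1$, then for every $K_0$ there are a continuum of bubbly low-interest equilibria and a fundamental one.*
3. *If Condition L holds and $\hat G<1$, then for all small $K_0$ there are a continuum of bubbly low-interest equilibria and, provided $\underline v>0$, a fundamental one. If in addition $\lambda>\bar\lambda$, the equilibrium is unique for all large $K_0$.*

*In every low-interest equilibrium, $P_t/W_t\to0$, $R_t\to\hat R$, and $K_t/\hat G^t$ has a finite positive limit.*

Combining the two theorems settles necessity.

**Corollary 1 (Bubble necessity).** *Suppose $\bar m=\infty$ or $\underline v>0$. All equilibria from all $K_0$ are bubbly if and only if the condition in Theorem 1(4) holds and Condition L fails. If $\bar m=\infty$, the same criterion applies to each $K_0$ separately.*

### 4.2 Why relaxing leverage can end necessity

From here until the Appendix, write $\hat R=m\underline v$ and $\hat G=ma(\underline v)$ for every $\lambda$. This agrees with §4.1 when the landless economy grows. The notation $x\asymp y$ means that $x/y$ is bounded above and away from zero.

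**Proposition 1 (Phase diagram).** *Suppose $\bar m=\infty$ and $r(K)\asymp K^\nu$ as $K\to\infty$, where $0\le\nu<1$. In the borderline case $\hat R=\hat G^\nu<\hat G$, suppose also that the lower right derivative of $\Phi$ at $\underline v$ is positive. Then for every $K_0$:*

1. *If $\lambda\le\bar\lambda$ or $\hat R\ge\hat G$, the equilibrium is unique and fundamental.*
2. *If $\lambda>\bar\lambda$, $\hat R<\hat G$, and $\hat R\le\hat G^\nu$, the equilibrium is unique and bubbly.*
3. *If $\hat G^\nu<\hat R<\hat G$, a fundamental equilibrium coexists with a continuum of bubbly ones.*

*Proof.* Condition L requires $\hat G>1$ and $\hat R<\hat G$. These give $mv_\lambda\ge\hat G>1$, so $\lambda>\bar\lambda$. The $t$-th root of the general term of (4.2) tends to $\hat G^\nu/\hat R$. In the borderline case, $\bar v_t-\underline v=O(q(\bar v_t))$ is summable by Lemma 7, so the terms are bounded away from zero. Finally, $\hat G^\nu<\hat R<\hat G$ forces $\hat G>1$ and $\underline v>0$. Hence Condition L is equivalent to these two inequalities, and Theorems 1 and 2 apply. ∎

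For $F=mK+DX$ we have $\nu=0$. Suppose $\Phi'(1/m)>0$. Then $\hat R\le1$ is equivalent to $\lambda(1-\Phi(1/m))\le1$. Together with $\lambda>\bar\lambda$, this gives $\underline v\le1/m<v_\lambda$, so admissibility is automatic. This proves the interval stated in the Introduction.

Above that interval, borrowing by entrepreneurs can absorb almost all safe saving while keeping the long-run interest rate above one. Land then need not grow with the economy. HJT's benchmark (their §2) excludes such paths because it requires a constant cutoff with $b(v)>0$.

**Proposition 2 (Arbitrarily high leverage).**

1. *Suppose $r(K)=O(K^\nu)$ as $K\to\infty$ for some $\nu<1$. For any $\Phi$, there are arbitrarily large $\lambda$ at which a fundamental equilibrium exists for every $K_0$. If $\mathbb E[Z\mid Z>v]=O(v)$ as $v\to z_{\max}$, this holds for all large $\lambda$.*
2. *Suppose $\bar m=\infty$ and $\limsup_{K\to\infty}\log r(K)/\log K=1$. Then the equilibrium is unique for all $\lambda$ and $K_0$. It is bubbly if and only if $\lambda>\bar\lambda$ and $v_\lambda$ is admissible.*

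*Proof.* (1) Take $\nu\in(0,1)$ and let $M(v)=\mathbb E[Z\mid Z>v]$. As $\lambda\to\infty$, we have $\underline v\to z_{\max}$ and $\hat G=m\beta M(\underline v)$. By Theorems 1 and 2, a fundamental equilibrium exists whenever $\hat R\ge\hat G$ or $\hat R>\hat G^\nu$. If $z_{\max}<\infty$, then $\hat G/\hat R\to\beta<1$. If $z_{\max}=\infty$ and $M(v)=O(v)$, then $\hat G^\nu/\hat R\to0$.

In the remaining case, suppose $\hat R\le\hat G^\nu$ for all large $\lambda$. Given a large $v$, the choice $\lambda=1/(1-\Phi(v))$ has $\underline v\ge v$ and $M(\underline v)=M(v)$. Hence $M(v)\ge\kappa v^{1/\nu}$ for some $\kappa>0$. The function $\pi(v)=\mathbb E(Z-v)_+$ satisfies $-\pi'/\pi=1/(M(v)-v)$, which is then integrable at infinity. This contradicts $\pi(v)\to0$.

(2) If $\hat G>1$, monotonicity of $r$ gives $\limsup_t r(k\hat G^t)^{1/t}=\hat G$. So (4.2) diverges whenever $\hat R<\hat G$, and Condition L fails. ∎

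HJT's elasticity condition implies the hypothesis of part 1 (their §4.3), and Pareto tails satisfy $M(v)=O(v)$. Under that condition, therefore, bubbles cannot be necessary at all high leverage levels. The conjecture in the Introduction does hold for the technologies in part 2. An example is

$$f(K)=mK+K\int_K^\infty \frac{r(x)}{x^2}\,dx,\qquad r(K)=\frac{1+K}{\log^2(e^2+K)}.$$

### 4.3 Numerical illustration

HJT's example has $\beta=0.95$, $f(K)=K^{1/2}+0.92K$, and $\Phi(z)=1-10^{-z}$. Then $\nu=1/2$ and

$$\hat R=0.92\log_{10}\lambda,\qquad \hat G=0.95\left(\hat R+\frac{0.92}{\log 10}\right).$$

We have $\hat R^2=\hat G$ at $\lambda=\lambda^*\approx23.0$, and $\hat R=\hat G$ at $\lambda=e^{19}$. Proposition 1 gives four phases, valid for every $K_0$.

| Leverage | Equilibrium set |
|---|---|
| $1\le\lambda\le\bar\lambda\approx1.61$ | unique, fundamental |
| $\bar\lambda<\lambda\le\lambda^*$ | unique, bubbly |
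| $\lambda^*<\lambda<e^{19}$ | a fundamental equilibrium and a continuum of bubbly ones |
| $\lambda\ge e^{19}$ | unique, fundamental |

## 5 Concluding remarks

The phase transition of HJT is global, but bubble necessity also depends on the interest rate that the credit market would set without land. Relaxing leverage first makes a bubble necessary and can later make it merely possible.

Some questions remain. Like HJT, we consider only deterministic equilibria. Under indeterminacy we do not show that the fundamental equilibrium is unique. In Theorem 2(3) we do not find the exact set of initial capital stocks with multiple equilibria, and we leave open the existence of a fundamental equilibrium when $\underline v=0$. That last case can occur only at $\lambda=1/(1-\Phi(0))$.

## Appendix A. Proofs

Below, $C$ denotes a positive constant that does not depend on time and may change between occurrences. Since $h'=-r/K^2$ and $r$ is nondecreasing, for $K<L$ we have

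$$s(K)h(K)\Big(1-\frac KL\Big)\le h(K)-h(L)\le s(L)h(L)\Big(\frac LK-1\Big).\tag{A.1}$$

In equilibrium, (2.4) can be written as

$$\frac{p_{t+1}}{p_t}=c(v_t)\,\frac{1-s_{t+1}}{1+s_{t+1}/p_{t+1}}.\tag{A.2}$$

We also use the relaxed form of (2.4),

$$p_{t+1}\ge(1-s_{t+1})\psi(v_t)-s_{t+1}.\tag{A.3}$$

A *path of length $T$ with terminal value $x$* consists of $v_0,\dots,v_{T-1}\in[\underline v,z_{\max})$ satisfying (2.3) and (2.4) for $t<T$, where $p_t=q(v_t)$ for $t<T$ and $p_T=x\ge0$. Equation (2.4) forces $\psi(v_t)>0$, so these cutoffs are admissible.

### A.1 Proof of Theorem 1

**Lemma 2 (Lower bound on capital).** *There are $v^*\in(v^\circ,z_{\max})$ and $\epsilon\in(0,1]$ with the following property. If $v_t\in[\underline v,z_{\max})$, $p_{t+1}\le\beta/(1-\beta)$, and (2.3) and (A.3) hold, then $K_{t+1}\ge\epsilon K_t$. If also $v_t\ge v^*$, then $K_{t+1}>K_t$.*

*Proof.* Inequality (A.3) is (2.5) with $\ge$ in place of equality. Since $f'\ge m$ and $\Gamma(v)\ge\beta v$,

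$$f(K_{t+1})\ge(1-\beta)W_{t+1}\ge\frac{(1-\beta)m\beta v_t}{1-b(v_t)}\,f(K_t).$$

The coefficient tends to $\beta mz_{\max}>1$ as $v_t\to z_{\max}$, which gives $v^*$. For $v_t\le v^*$, (2.3) gives $K_{t+1}\ge mK_t\min_{[\underline v,v^*]}a$. ∎

**Lemma 3 (Existence).** *Fix $K_0$. A high-interest equilibrium exists. Moreover, there are numbers $V_t<z_{\max}$ such that, for all $T\ge1$ and $x\in[0,\beta/(1-\beta)]$, some path of length $T$ with terminal value $x$ has $v_t\le V_t$.*

*Proof.* Choose $V_t\in(v^\circ,z_{\max})$ with $a(V_t)h(\epsilon^tK_0)<\epsilon$. Given $v\in\prod_{t\ge0}[v^\circ,V_t]$, generate capital by (2.3) and set

$$B_t(v)=\psi^{-1}\!\left(\frac{p_{t+1}+s_{t+1}}{1-s_{t+1}}\right).\tag{A.4}$$

The argument exceeds $q(v^\circ)=\psi(v^\circ)$, so $B_t(v)>v^\circ$. The map $v\mapsto(\min\{B_t(v),V_t\})_t$ is a continuous self-map in the product topology. By the Schauder–Tychonoff theorem it has a fixed point.

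At the fixed point $v_t\le B_t(v)$, which is (A.3). Lemma 2 gives $K_t\ge\epsilon^tK_0$ and

$$a(v_t)h(\epsilon^tK_0)\ge K_{t+1}/K_t\ge\epsilon.$$

Hence $v_t\ne V_t$, so $v_t=B_t(v)>v^\circ$ and (2.4) holds. For the second claim, apply the same argument on $\prod_{t<T}[\underline v,V_t]$ with $p_T=x$. ∎

**Lemma 4 (Comparison).** *Let $(K_t,v_t,W_t)$ be a high-interest equilibrium and $(\tilde K_t,\tilde v_t,\tilde W_t)$ any equilibrium. If $\tilde K_0\le K_0$, then $\tilde W_0\le W_0$.*

*Proof.* Let $\rho_t=\tilde W_t/W_t$ and suppose $\rho_0>1$. Put $\delta=(\rho_0-1)(1-\beta)/2$. By uniform continuity, there is $\eta>0$ such that $b$ varies by at most $\delta$ on intervals of length $\eta$.

Suppose $\tilde K_t\le K_t$ and $\rho_t\ge\rho_0$, as is true at $t=0$. Because $W=f(K)/(1-b)$,

$$\rho_t\le\frac{1-b(v_t)}{1-b(\tilde v_t)}\le\frac1{1-\beta}.\tag{A.5}$$

Hence $b(\tilde v_t)\ge b(v_t)+2\delta$, so $\tilde v_t>v_t>v^\circ$. By Lemma 1(3), $\tilde K_{t+1}\le K_{t+1}$.

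Next, $b(v_t)\le\beta-2\delta$ bounds $v_t$ by a constant $v^+$ that does not depend on $t$. Also $\tilde v_t-\eta>v_t$, and $b\ge\delta$ on $[\tilde v_t-\eta,\tilde v_t]$. Thus $\Gamma(\tilde v_t)-\Gamma(v_t)\ge\delta\eta$. By (2.5) and concavity of $f$,

$$\rho_{t+1}\ge\big(1+\delta\eta/\Gamma(v^+)\big)\rho_t.$$

By induction $\rho_t\to\infty$, contradicting (A.5). ∎

**Lemma 5 (Uniqueness and convergence).** *The high-interest equilibrium is unique, has the highest $P_0$, has monotone $K_t$ and $W_t$, and satisfies parts 1–3 of Theorem 1.*

*Proof.* Lemma 4 gives the claim about $P_0$. It also shows that two high-interest equilibria from $K_0$ share $W_0$. They therefore share $\Phi(v_0)$, $J(v_0)$, and $K_1$. By induction they share all $K_t$ and $W_t$, and then (2.5) determines $v_t$.

Now compare high-interest equilibria with $\tilde K_0<K_0$. Lemma 4 gives $\tilde W_0\le W_0$. If $\tilde K_1\ge K_1$, then $a(\tilde v_0)>a(v_0)$, so $\tilde v_0<v_0$. Then (2.5) gives $\tilde W_1<W_1$, contradicting Lemma 4 at date 1. Thus $K_1$ is strictly increasing and $W_0$ nondecreasing in $K_0$. Tails of high-interest equilibria are high-interest equilibria, so $K_t$ and $W_t$ are monotone in the same direction. There are three possibilities.

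*Case $K_t\to K\in(0,\infty)$.* Then $W_t$ has a positive finite limit. By (2.5), $\Gamma(v_t)$ converges, and so $v_t$ converges to some $v$. The limit satisfies

$$a(v)h(K)=1=\Gamma(v)f'(K).$$

In particular $v<z_{\max}$, and $(K,v)$ is a steady state. In any steady state, (2.4) gives $\psi(v)>q(v)$, so $v>v^\circ$. The displayed equations then imply $ma^\circ<1<\bar ma^\circ$. They also imply uniqueness, since a larger $v$ requires a weakly smaller $K$ in the first and a strictly larger $K$ in the second.

*Case $K_t\to\infty$.* Then $1\le K_{t+1}/K_t\le a^\circ h_t$, so $ma^\circ\ge1$.

*Case $K_t\to0$.* Lemma 2 gives $v_t<v^*$, so $1>a(v^*)h_t$ and $\bar m<\infty$. Moreover $1\ge W_{t+1}/W_t\ge a^\circ f'(K_{t+1})$, so $\bar ma^\circ\le1$.

The three parameter conditions are mutually exclusive, so each implies its own case. In the last two cases $s_t\to0$, and (2.4) gives $\psi(v_t)-q(v_{t+1})\to0$. As $q$ is bounded, $v':=\limsup v_t<z_{\max}$. Continuity and monotonicity yield $\psi(v')=q(v')$, which forces $v'=v^\circ$. Hence $v_t\to v^\circ$, and the stated limits follow. ∎

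**Lemma 6 (Valuation).** *Parts 4 and 5 of Theorem 1 hold.*

*Proof.* In case 1 of the theorem, $s_t/p_t$ has a positive limit, so there is no bubble. In cases 2 and 3, let $\mu$ denote $\lim h_t$, which is $m$ or $\bar m$.

Suppose $v_\lambda$ is not admissible. Then $p_t\to0$ and $c(v_t)>1$. If $\sum s_t/p_t<\infty$, then (A.2) would give $\inf p_t>0$. So there is no bubble.

Now let $v_\lambda$ be admissible. Then $p_t\ge q(v_\lambda)>0$, so there is a bubble if and only if $\sum s_t<\infty$. If $\mu v_\lambda\ne1$, then $K_{t+1}/K_t$ has a positive limit different from one. By (A.1), $s(\min\{K_t,K_{t+1}\})\le C|h_t-h_{t+1}|$ for large $t$. The right side telescopes, so there is a bubble.

It remains to treat $\mu v_\lambda=1$. Suppose $\sum s_t<\infty$, and put

$$S_t=\sum_{j\ge t}s_j,\qquad d_t=|h_t-\mu|>0,\qquad g_t=|K_{t+1}/K_t-1|.$$

Summing the upper bound in (A.1) gives

$$d_t\le CS_t\sup_{j\ge t}g_j.\tag{A.6}$$

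If $\mu=m$, then $g_j\le v_\lambda h_j-1\le d_t/m$ for $j\ge t$. This contradicts (A.6), since $S_t\to0$.

If $\mu=\bar m$, let $e_t=\bar m-f'(K_t)=d_t+s_th_t$, which is nonincreasing. For $j\ge t$ we have $d_j\le e_t$ and $s_j\le e_t/m$. Since $v_j>v_\lambda$ and $v_j\to v_\lambda$, the maximum of $v_j$ over $j\ge t$ is attained at some $i$. Then $p_{i+1}\le p_i$, so (A.2) gives $c(v_i)\le1+Ce_t$. For $j\ge t$ it follows that

$$a(v_j)\ge a(v_i)\ge\frac{v_\lambda}{1+Ce_t},\qquad g_j=1-a(v_j)h_j\le Ce_t.$$

By (A.6), $d_t\le e_t/2$ for large $t$. Hence $e_t\le2\bar ms_t$ is summable. But (2.5) gives $W_{t+1}/W_t\ge1-e_{t+1}/\bar m>0$, so $\inf W_t>0$. This contradicts $W_t\le\bar mK_t/(1-\beta)\to0$ and proves part 4.

For part 5, (A.2) and $\sum s_t<\infty$ give $\prod c(v_t)<\infty$. Since $1\le v_\lambda/a(v_t)\le c(v_t)$, the product $\prod a(v_t)/v_\lambda$ has a positive limit. Therefore

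$$\frac{K_t}{G^t}=K_0\prod_{j<t}\frac{a(v_j)}{v_\lambda}\,\frac{h_j}m$$

has a finite positive limit if and only if $\sum(h_t-m)<\infty$. As $h$ is decreasing and $K_{t+1}/K_t\to G>1$, this is equivalent to the integral condition. The ratios $W_t/K_t$ and $P_t/K_t$ have positive limits. ∎

Lemmas 3, 5, and 6 prove Theorem 1.

### A.2 Proof of Theorem 2

Here $\mu$, $\hat G$, and $\hat R$ are as in §4.1. Call a sequence $w_t\in(\underline v,v_\lambda)$ *descending* if $q(w_{t+1})\le\psi(w_t)$ for all $t$. Reference sequences are descending. In a low-interest equilibrium, $v_t\le v_\lambda$ at some date, and then $q(v_{t+1})<\psi(v_t)\le q(v_t)$. So its cutoffs are descending from the next date on.

**Lemma 7 (Descending sequences).** *If $w$ is descending, then $b(\underline v)=0$ and $w_t$ decreases strictly to $\underline v$. For some $\theta<1$,*

$$q(w_{t+1})\le\theta q(w_t),\qquad \underline a\le a(w_t)\le(1+q(w_t))\,\underline a.$$

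*If $\bar v$ is a reference sequence and $w_0<\bar v_0$, then $w_t<\bar v_t$ for all $t$.*

*Proof.* We have $q(w_{t+1})\le c(w_t)q(w_t)<q(w_t)$, so $w_t$ decreases strictly. Take $\theta=\max_{[\underline v,w_0]}c<1$. Then $q(w_t)\to0$, which gives $b(\underline v)=0$ and $w_t\to\underline v$. The bounds on $a$ follow from Lemma 1(3) and $a=(1+q)J\le(1+q)J(\underline v)$. Finally, $w_t<\bar v_t$ implies $q(w_{t+1})\le\psi(w_t)<\psi(\bar v_t)=q(\bar v_{t+1})$. ∎

In particular, $\prod a(w_t)/\underline a$ converges, and (4.1) gives $q(\bar v_t)\asymp\prod_{j<t}(\bar v_j/\underline a)$. Since $f(k\hat G^t)\asymp\hat G^t$, condition (4.2) is equivalent to

$$\sum_t \frac{s(k\hat G^t)}{q(\bar v_t)}<\infty.\tag{A.7}$$

The land share need not be monotone, so we work with the nonincreasing envelope $\bar s(x)=\sup_{y\ge x}s(\hat G^y)$.

**Lemma 8 (Envelope).** *Let $w$ be descending, $K_t\asymp\hat G^t$, and $\sum s(K_t)/q(w_t)<\infty$. Then $\sum\bar s(t+n)/q(w_t)<\infty$ for some integer $n$. If $\inf q(w_{t+1})/q(w_t)>0$, this holds for every integer $n$.*

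*Proof.* Choose $n$ with $\log K_t/\log\hat G\le t+n$ for all $t$. If $y\ge t+n$, then $\hat G^y$ lies between $K_j$ and $K_{j+1}$ for some $j\ge t$. The functions $r$ and $f$ are monotone and $f(K_{j+1})\asymp f(K_j)$. Hence $s(\hat G^y)\le C(s(K_j)+s(K_{j+1}))$, and so $\bar s(t+n)\le C\sum_{j\ge t}s(K_j)$.

By Lemma 7, $\sum_{t\le j}1/q(w_t)\le C/q(w_j)$. Exchanging the order of summation proves the first claim. The second follows by shifting the index. ∎

**Lemma 9 (Necessity of Condition L).** *If a low-interest equilibrium exists, then Condition L holds for every reference sequence, and the equilibrium has the limits stated in Theorem 2.*

*Proof.* By Lemma 7, $v_\lambda$ is admissible, $b(\underline v)=0$, and $v_t\to\underline v$. Fix a reference sequence. After dropping initial dates, $v_t$ is descending and $v_t<\bar v_t$ for all $t$.

By (2.4), $s_{t+1}<p_t\le C\theta^t$. Hence $K_t$ eventually leaves every compact subset of $(0,\infty)$. The bounds $\underline af(K_t)\le K_{t+1}\le v_\lambda f(K_t)$ prevent jumps between the two ends, so $K_t\to\infty$ or $K_t\to0$. In the latter case, the lower bound forces $\bar m<\infty$.

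Let $\mu'=\lim h_t\in\{m,\bar m\}$. By (A.1), $|h_t-h_{t+1}|\le C\theta^t$, and so $|h_t-\mu'|\le C\theta^t$. Therefore

$$\frac{K_t}{(\mu'\underline a)^t}=K_0\prod_{j<t}\frac{a(v_j)}{\underline a}\,\frac{h_j}{\mu'}$$

has a finite positive limit. Thus $m\underline a>1$ if $K_t\to\infty$, and $\bar m\underline a<1$ if $K_t\to0$. So $\mu'=\mu$, and the stated limits follow.

Finally, (2.4) gives $p_{t+1}\le(\bar v_t/\underline a)p_t-s_{t+1}$. Iterating,

$$\sum_{t\ge1}s_t\prod_{j<t}\frac{\underline a}{\bar v_j}\le p_0.$$

Hence $\sum s_t/q(\bar v_t)<\infty$, and Lemma 8 yields (A.7) with $k=\hat G^n$. ∎

The next lemma says that small rents cannot push a price path more than one period ahead of a descending sequence.

**Lemma 10 (Barrier).** *Let $w$ be descending, $\sigma_t\ge0$, and $\sum\sigma_t/q(w_{t+1})<\infty$. For all sufficiently large $N$, the following holds whenever $N\le n<T$. Suppose that $v_n\ge w_n$ and that, for $n\le t<T$, we have $v_t\in[\underline v,z_{\max})$, $p_t=q(v_t)$, $0\le s_{t+1}\le\sigma_{t+1}$, and (A.3). Then $p_T>q(w_{T+1})$.*

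*Proof.* Put $x_t=q(w_t)$, $y_t=p_t/x_{t+1}$, and $\alpha_t=(1-\sigma_{t+1})/(1+x_t)$. Both $\sigma_t$ and $x_t$ are summable. For large $N$ we therefore have $\alpha_t>0$ for $t\ge N$ and

$$\frac1\theta\prod_{t\ge N}\alpha_t-\sum_{t>N}\frac{\sigma_t}{x_{t+1}}>1.\tag{A.8}$$

We use induction on $T$, so we may assume $v_t>w_{t+1}$ for $n\le t<T$. Let $\tau\in[n,T)$ be the last date with $v_\tau\ge w_\tau$. Since $\psi(v_\tau)\ge x_{\tau+1}\ge x_{\tau+2}/\theta$, (A.3) gives

$$y_{\tau+1}\ge\frac{\alpha_\tau}\theta-\frac{\sigma_{\tau+1}}{x_{\tau+2}}.$$

For $\tau<t<T$ we have $w_{t+1}<v_t<w_t$. By Lemmas 1 and 7,

$$c(v_t)\ge\frac{w_{t+1}}{(1+x_t)\underline a}\ge\frac{c(w_{t+1})}{1+x_t}\ge\frac{x_{t+2}}{(1+x_t)x_{t+1}}.$$

Hence (A.3) gives $y_{t+1}\ge\alpha_ty_t-\sigma_{t+1}/x_{t+2}$. Since $\alpha_t\le1$, iteration shows that $y_T$ is at least the left side of (A.8). ∎

*Proof of Theorem 2.* Part 1 and the final assertion follow from Lemma 9. Assume Condition L.

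**Step 1: uniform bounds on the land share.** Suppose $\hat G>1$. Rents are nondecreasing, so (4.2) forces $\hat R\ge1$. In particular $\underline v>0$, and $q(\bar v_{t+1})/q(\bar v_t)\ge\underline v/v_\lambda$. On every path from $K_0$, (2.5) gives $W_{t+1}\ge m\Gamma(\underline v)W_t=\hat GW_t$. Hence

$$f(K_t)\ge(1-\beta)\hat G^tf(K_0).$$

So there is an integer $n'$ such that $s_t\le\sigma_t:=\bar s(t+n')$ for all large $t$, uniformly over paths. By (A.7) and Lemma 8, $\sum\sigma_t/q(\bar v_{t+1})<\infty$. Take $N\ge1$ from Lemma 10 with $w=\bar v$, large enough that $s_t\le\sigma_t$ for $t\ge N$.

Suppose $\hat G<1$. Take $n$ from Lemma 8, and put $n'=n+1$ and $\sigma_t=\bar s(t+n')$. Again $\sum\sigma_t/q(\bar v_{t+1})<\infty$, and we take $N\ge1$ from Lemma 10. The model is time invariant, so in this case we label the initial date $N$. As long as $v_t\in[\underline v,\bar v_{t-1}]$, (2.3) and Lemma 7 give

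$$K_{t+1}\le\hat G\,(1+q(\bar v_{t-1}))\,K_t,\qquad\text{hence}\qquad K_t\le CK_N\hat G^{t-N}.$$

If initial capital is small enough, then $s_t\le\sigma_t$ along all such sequences.

**Step 2: bubbly equilibria.** Take any $x\in(q(\bar v_N),q(\bar v_{N-1}))$, and choose $v_N\in(\bar v_N,\bar v_{N-1})$ with $q(v_N)=x$. If $\hat G>1$, use Lemma 3 to precede it by a path of length $N$ with terminal value $x$.

Now solve forward. Given $(K_t,v_t)$, equations (2.3) and (2.4) determine $K_{t+1}$ and $p_{t+1}<\psi(v_t)<p_t$. By Step 1 and Lemma 10, $p_{t+1}>q(\bar v_{t+2})>0$. So we can choose $v_{t+1}\in(\underline v,v_t)$ with $q(v_{t+1})=p_{t+1}$. The bound $v_t<\bar v_{t-1}$ persists, as in Lemma 7.

This gives a low-interest equilibrium with

$$\sum_{t>N}\frac{s_t}{p_t}\le\sum_{t>N}\frac{\sigma_t}{q(\bar v_{t+1})}<\infty.$$

It is therefore bubbly, and distinct $x$ give distinct equilibria.

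**Step 3: a fundamental equilibrium.** For each $T>N$ we find a path $v^T$ with $p_T=0$ and $v^T_t<\bar v_t$ for $N\le t<T$.

If $\hat G>1$, take the path from Lemma 3. Having $v_t^T\ge\bar v_t$ at such a date would give $p_T>0$ by Lemma 10.

If $\hat G<1$, apply Brouwer's theorem on $\prod_{N\le t<T}[\underline v,\bar v_t]$ to the map $v\mapsto(\min\{B_t(v),\bar v_t\})_t$, with $B_t$ from (A.4) and $p_T=0$. The fixed point satisfies (A.3). Lemma 10 again gives $v_t<\bar v_t$, so (2.4) holds.

A subsequence of the $v^T$ converges coordinatewise to a solution $v^\infty$ of (2.3) and (2.4). This is a low-interest equilibrium, descending from date $N$ on. Suppose that $\underline v>0$ and that this equilibrium is bubbly. By (A.2), $p^\infty_{t+1}/p^\infty_t\to c(\underline v)>0$. By Lemma 9, $K_t^\infty\asymp\hat G^t$. Lemma 8 then gives $\sum\sigma_t/p^\infty_{t+2}<\infty$.

So Lemma 10 applies to $w_t=v^\infty_{t+1}$, with some threshold $N'\ge N$. Along the subsequence, $v^T_{N'}\to v^\infty_{N'}>w_{N'}$. For large $T$, the terminal value of $v^T$ must then be positive, a contradiction. Hence $v^\infty$ is fundamental.

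**Step 4: large initial capital.** Let $\hat G<1$ and $\lambda>\bar\lambda$, so that $\underline v<\underline a<1/m<v_\lambda$. Take a low-interest equilibrium starting at date 0. By Lemma 9, $K_t\to0$. Let $\tau$ be the first date with $v_\tau<1/m$. Before $\tau$, (2.5) gives $W_{t+1}/W_t\ge m\Gamma(1/m)>1$. Hence $f(K_\tau)\ge(1-\beta)f(K_0)$.

From $\tau$ on the cutoffs are descending. Therefore $K_{t+1}\ge m\underline aK_t$ and $s_{\tau+j+1}<\theta^jq(1/m)$, where $\theta=\max_{[\underline v,1/m]}c<1$. If $K_\tau>1$, let $\tau+j+1$ be the first later date at which capital is at most 1. Capital then lies in $[m\underline a,1]$, where $s$ has a positive minimum. This bounds $j$ independently of the equilibrium. It follows that $K_\tau\le(m\underline a)^{-j-1}$ is bounded, and so is $K_0$. Thus no low-interest equilibrium exists for large $K_0$. ∎
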